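# The octonionic projective plane has no smooth triangulation with 27 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brehm and Kühnel proved that a combinatorial $d$-manifold other than the sphere has at least $3d/2+3$ vertices, and that equality forces it to be a manifold like a projective plane, with $d\in\{2,4,8,16\}$. Gaifullin constructed more than $10^{103}$ such complexes in dimension $16$. We prove that no vertex link of any such $16$-dimensional complex, known or unknown, is star-shaped. Hence the octonionic projective plane has no smooth triangulation with $27$ vertices. We also treat dimension $8$, and conclude that a smooth triangulation with at most $3d/2+3$ vertices is PL homeomorphic to $S^d$, $\mathbb{RP}^2$, $\mathbb{CP}^2$ or $\mathbb{HP}^2$. The same method proves Gaifullin's conjecture on the non-polytopality of the links. It also gives the lower bound $2d-O(\sqrt{d\log d})$ for smooth triangulations of manifolds with odd Euler characteristic or nonzero signature. We do not determine the PL type of Gaifullin's complexes.

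## 1. Introduction

A *smooth triangulation* of a closed smooth manifold $M$ is a homeomorphism from a simplicial complex onto $M$ that embeds every closed simplex smoothly. By Whitehead [Wh40], smooth triangulations exist, they are combinatorial manifolds, and they define the PL structure of $M$. However, a combinatorial manifold that is PL homeomorphic to $M$ may have to be subdivided before it becomes a smooth triangulation. We study this difference for the smallest possible number of vertices.

Brehm and Kühnel [BK87] showed that a combinatorial $d$-manifold not PL homeomorphic to the sphere has at least $3d/2+3$ vertices. We call such a manifold with exactly $3d/2+3$ vertices a *Brehm–Kühnel complex*. Every Brehm–Kühnel complex $K$, with vertex set $V$, has the following properties; see [BK87], [AM91] and the summary in [Ga22, Section 1].

- **(a)** We have $d=2m$ with $m\in\{1,2,4,8\}$, and $K$ is a manifold like a projective plane in the sense of Eells and Kuiper [EK62]. In particular $H^m(K;\mathbb F_2)\neq0$. If $m\ge2$, then $H^*(K;\mathbb Z)=\mathbb Z[x]/(x^3)$ with $\deg x=m$.
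- **(b)** Every set of at most $m+1$ vertices is a simplex.
- **(c)** (*Complementarity.*) For each $S\subseteq V$, exactly one of $S$ and $V\setminus S$ is a simplex.

For $d=2$ and $d=4$ the complex is unique, and it triangulates $\mathbb{RP}^2$ and $\mathbb{CP}^2$, respectively [KB83], [KL83]. For $d=8$ many examples are known [BK92], [Ga23]. Computer calculations of the first Pontryagin class identify them with $\mathbb{HP}^2$ [Go19], [Ga23], but they have not been classified.

Brehm and Kühnel asked whether the series continues with a $27$-vertex triangulation of the octonionic projective plane $\mathbb{OP}^2$. Gaifullin [Ga22] constructed more than $10^{103}$ Brehm–Kühnel complexes of dimension $16$ and conjectured that they are PL homeomorphic to $\mathbb{OP}^2$. Our main result shows that, for smooth triangulations, the series stops one step earlier.

**Theorem 1.1.** *Let $K$ be a smooth triangulation of a closed smooth $d$-manifold with at most $3d/2+3$ vertices. Then $K$ is PL homeomorphic to $S^d$, $\mathbb{RP}^2$, $\mathbb{CP}^2$ or $\mathbb{HP}^2$. In particular, every smooth triangulation of $\mathbb{OP}^2$, or of any smooth manifold like $\mathbb{OP}^2$, has at least $28$ vertices.*

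The obstruction in dimension $16$ is local. A simplicial $(d-1)$-sphere is *star-shaped* if the cone over it has an embedding into $\mathbb R^d$ that is affine on each simplex. It is *polytopal* if it is the boundary complex of a simplicial convex polytope. Polytopal spheres are star-shaped, and so are the vertex links of a smooth triangulation.

**Theorem 1.2.** *Let $L$ be the link of any vertex of any Brehm–Kühnel complex of dimension $d$.*

1. *If $d=16$, then $L$ is not star-shaped.*
2. *If $d\ge4$, then $L$ is not polytopal.*

The last section of [Ga22] concerns the links $L_1,\dots,L_4$ of the four most symmetric $27$-vertex complexes. It is shown there that $L_1$ and $L_4$ are not polytopal, it is conjectured that $L_2$ and $L_3$ are not polytopal, and it is asked whether the four spheres are star-shaped. Theorem 1.2 proves the conjecture and answers the question in the negative. The proof needs neither the lists of simplices nor a computer.

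Assertion (2) was previously known for $d=4$ [GS67], [KB83] and for the vertex-transitive example with $d=8$ [BK92]. For $d=4$ the link is star-shaped (see [Ga22]), so assertion (1) does not hold in all dimensions. Manifolds with non-star-shaped links go back to Cairns [Ca40]; see also [BP15, Example 2.5.9].

Our obstruction is a count. A star-shaped sphere has many contractible full subcomplexes, one for each way of cutting its vertices by a hyperplane, whereas complementarity allows too few. In large dimensions the same count improves the constant $3/2$ to $2$.

**Theorem 1.3.** *Let $K$ be a connected combinatorial $d$-manifold with $n$ vertices and star-shaped vertex links, for example a smooth triangulation. Suppose that $\chi(K)$ is odd, or that $K$ is oriented and has nonzero signature. Then*
$$n\ \ge\ 2d+2-2\sqrt{d\ln(2d)} .$$

**Remark 1.4.** Theorem 1.1 settles the smooth form of the Brehm–Kühnel question. The PL form, and with it Gaifullin's conjecture, remains open. Theorem 1.2 does bear on how one might attack it. The Pontryagin class formulae of [GGL75] and [GM92], in their original form, start from a smooth triangulation, so they cannot be applied to these complexes without subdivision. Likewise, the $27$-point regular simplex in $\mathbb{OP}^2$ found by Cohn, Kumar and Minton [CKM16] is not the vertex set of a smooth triangulation.

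**Problem 1.5.** What is the least number of vertices in a smooth triangulation of $\mathbb{OP}^2$? Is any $15$-vertex triangulation of $\mathbb{HP}^2$ smooth?

Section 2 fixes the terminology, and Section 3 reduces Theorem 1.1 to three statements. Theorem 1.2 is proved in Sections 4 and 5. Sections 6 and 7 treat dimension $8$. Theorem 1.3 is proved in Section 8.

## 2. Fans and smooth triangulations

Let $K$ be a simplicial complex on a finite set $V$. For $S\subseteq V$, the *full subcomplex* $K_S$ consists of the simplices contained in $S$. Put
$$CK=\{t\in\mathbb R^V_{\ge0}:\ \operatorname{supp}t\in K\},\qquad |K|=\Bigl\{t\in CK:\ \sum t_v=1\Bigr\}.$$
Thus $|K|$ lies in the standard simplex $\Delta\subset\mathbb R^V$. We will often use the fact that $|K|\setminus|K_S|$ deformation retracts onto $|K_{V\setminus S}|$.

Let $L$ be a simplicial $(d-1)$-sphere. A *fan realization* of $L$ is a family of vectors $a_u\in\mathbb R^d$, indexed by the vertices, for which the map
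$$a\colon CL\to\mathbb R^d,\qquad a(t)=\sum t_ua_u,$$
is injective. Such a family exists exactly when $L$ is star-shaped. By invariance of domain, $t\mapsto a(t)/|a(t)|$ is then a homeomorphism $|L|\to S^{d-1}$.

**Lemma 2.1.** *A star-shaped $(d-1)$-sphere has a fan realization in which any $d$ of the vectors are linearly independent.*

*Proof.* If $a(t)=a(t')$ with $t\ne t'$, then the positive and negative parts of $t-t'$ lie in $CL$, have disjoint supports, and have the same image. So injectivity is equivalent to the following condition: $a(t)\ne a(t')$ whenever $t,t'\in CL$ have disjoint supports and $\sum(t_u+t'_u)=1$. These pairs form a compact set. Hence the condition survives a small perturbation of the vectors. ∎

Put $\mathbb R^V_0=\{u\in\mathbb R^V:\sum u_v=0\}$. The *tangent cone* of $|K|$ at a point $p$ with support $\tau$ is
$$T_p=\{u\in\mathbb R_0^V:\ \tau\cup\operatorname{supp}u\in K,\ \ u_v\ge0\text{ for }v\notin\tau\}.$$
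Near $p$, the polyhedron $|K|$ coincides with $p+T_p$.

Let $\phi\colon|K|\to M$ be a smooth triangulation. Its differentials on the simplices containing $p$ fit together to a map
$$d\phi_p\colon T_p\to T_{\phi(p)}M. \tag{2.1}$$
This map is injective [Mu66, §8]. It is positively homogeneous, so invariance of domain shows that it is a homeomorphism. If $p$ is a vertex, then $T_p$ is linearly identified with $C\operatorname{link}(p,K)$, and (2.1) is a fan realization. Thus the vertex links of a smooth triangulation are star-shaped.

## 3. Scheme of proof of Theorem 1.1

Suppose that $K$ is not PL homeomorphic to the sphere. Then it is a Brehm–Kühnel complex. For $d=2$ and $d=4$ the theorem follows from the uniqueness results quoted above. The other two dimensions take three steps.

*Step 1.* We prove Theorem 1.2. Since the links of a smooth triangulation are star-shaped, this excludes $d=16$.

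*Step 2.* For a vector bundle $\nu$ over $M$, let $\pi\colon S(\nu)\to M$ be its sphere bundle. In $\mathbb{HP}^2$ the lines polar to the points form such a bundle. We show that a minimal smooth triangulation provides a substitute for it.

**Proposition 3.1.** *Let a Brehm–Kühnel complex of dimension $2m\ge4$ be a smooth triangulation of $M$. Then there are a vector bundle $\nu$ of rank $m+1$ over $M$ and a continuous map $g\colon S(\nu)\to M$ such that*

1. *$TM\oplus\nu$ is stably trivial;*
2. *$g(\xi)\ne\pi(\xi)$ for all $\xi\in S(\nu)$;*
3. *the restriction of $g$ to a fibre induces an isomorphism on $H_m(\,\cdot\,;\mathbb Z)$.*

*Step 3.* These data determine the Pontryagin numbers.

**Proposition 3.2.** *Let $M$ be a closed smooth $8$-manifold with $H^*(M;\mathbb Z)=\mathbb Z[x]/(x^3)$, oriented so that $x^2[M]=1$. If $M$ admits $\nu$ and $g$ with properties (1)–(3) for $m=4$, then $p_1^2[M]=4$.*

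By Kramer's classification [Kr03], every PL $8$-manifold like a projective plane is PL homeomorphic to one of the manifolds $Y_h=Y_{1-h}$, $h\in\mathbb Z$. These satisfy $p_1^2[Y_h]=4(2h-1)^2$, and $Y_1=\mathbb{HP}^2$. So Steps 2 and 3 show that $K$ is PL homeomorphic to $\mathbb{HP}^2$ when $d=8$.

It remains to prove Theorem 1.2 and Propositions 3.1 and 3.2.

## 4. Contractible subcomplexes of star-shaped spheres

We use the classical formula of Schläfli; see [Co65, Theorem 1]. Suppose that $N\ge d$ vectors in $\mathbb R^d$ are given, any $d$ of which are linearly independent. Then the linear functionals that vanish on none of them produce exactly
$$2\sum_{i=0}^{d-1}\binom{N-1}{i} \tag{4.1}$$
different sign patterns.

Let $L$ be a simplicial $(d-1)$-sphere on a set $W$ of $N$ vertices. Call $S\subseteq W$ *good* if both $L_S$ and $L_{W\setminus S}$ are contractible. In particular, a good set and its complement are nonempty.

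**Proposition 4.1.** *If $L$ is star-shaped, it has at least $2\sum_{i=0}^{d-1}\binom{N-1}{i}$ good sets. If $L$ is polytopal, it has at least $2\sum_{i=0}^{d}\binom{N-1}{i}-2$ good sets.*

*Proof.* Take a fan realization as in Lemma 2.1. Let $\ell$ be a linear functional vanishing on none of the $a_u$, and put $S=\{u:\ell(a_u)>0\}$. The set
$$X=\{t\in|L|:\ \ell(a(t))>0\}$$
is homeomorphic to an open hemisphere, so it is contractible. Shrink the coordinates $t_u$, $u\notin S$, linearly to zero and renormalize. This keeps $\ell(a(t))$ positive, and so defines a deformation retraction of $X$ onto $|L_S|$. The same argument applies to $-\ell$. Thus $S$ is good, and (4.1) gives the first assertion.

Now let $L$ be the boundary of a simplicial polytope, with vertices $b_u\in\mathbb R^d$. We may assume that they are in general position. Apply (4.1) to the vectors $(b_u,1)\in\mathbb R^{d+1}$. It shows that affine hyperplanes cut off exactly $2\sum_{i=0}^{d}\binom{N-1}{i}-2$ nonempty proper subsets of $W$.

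Each of these hyperplanes passes through an interior point of the polytope. With that point as the origin, the $b_u$ form a fan realization and the hyperplane is linear. By the first paragraph, all these subsets are good. ∎

## 5. Vertex links of Brehm–Kühnel complexes

Let $K$ be a Brehm–Kühnel complex of dimension $d=2m$. Fix a vertex $v$, and put $L=\operatorname{link}(v,K)$ and $W=V\setminus\{v\}$. By (b), the sphere $L$ has all $3m+2$ elements of $W$ as vertices. Let $F$ be the number of its nonempty simplices.

**Proposition 5.1.** *If $S\subseteq W$ is good, then $S\in L$ or $W\setminus S\in L$. Consequently $L$ has at most $2F$ good sets.*

*Proof.* Put $S'=W\setminus S$, and suppose that neither $S$ nor $S'$ is a simplex of $L$. Then both are nonempty, and neither $S\cup\{v\}$ nor $S'\cup\{v\}$ is a simplex of $K$. By complementarity, $S'$ and $S$ are simplices of $K$.

We use coefficients in $\mathbb F_2$. The complex $K_{S\cup\{v\}}$ is a deformation retract of the complement in $|K|$ of the closed simplex $S'$. Poincaré–Lefschetz duality and (a) give
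$$H_m(K_{S\cup\{v\}})\cong H^m(K,K_{S'})\cong H^m(K)\ne0.$$
On the other hand, $K_{S\cup\{v\}}$ is the union of the simplex $S$ and the cone $v*L_S$. Both are contractible, and their intersection is $L_S$. By the Mayer–Vietoris sequence, $\widetilde H_{m-1}(L_S)\ne0$. So $S$ is not good.

Every good set is therefore a nonempty simplex of $L$ or the complement of one. ∎

The number $F$ depends only on $m$. Define $h_0,\dots,h_{2m}$ by
$$\sum_{\sigma\in L}t^{\,2m-|\sigma|}=\sum_{i=0}^{2m}h_i\,(t+1)^{2m-i},$$
where the left-hand sum includes the empty simplex. By (b), every subset of $W$ with at most $m$ elements belongs to $L$. Together with the Dehn–Sommerville equations, this gives
$$h_i=h_{2m-i}=\binom{m+1+i}{i},\qquad 0\le i\le m.$$
Substituting $t=1$, we obtain
$$F+1=2^m\binom{2m+1}{m}+\sum_{i=0}^{m-1}\binom{m+1+i}{i}\bigl(2^{2m-i}+2^i\bigr). \tag{5.1}$$

*Proof of Theorem 1.2.* Put
$$A=\sum_{i=0}^{2m-1}\binom{3m+1}{i},\qquad B=A+\binom{3m+1}{2m}-1.$$
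By Propositions 4.1 and 5.1, we have $A\le F$ if $L$ is star-shaped, and $B\le F$ if $L$ is polytopal. The three numbers are listed in Table 5.1.

**Table 5.1.** The number of nonempty simplices of the link, and the two lower bounds.

| $d$ | $F$ | $A$ | $B$ |
|---|---|---|---|
| 2 | 10 | 5 | 10 |
| 4 | 96 | 64 | 98 |
| 8 | 6720 | 5812 | 7098 |
| 16 | 29193216 | 29703676 | 31746650 |

We write out the last row. For $m=8$, formula (5.1) reads
$$\begin{aligned}
F+1={}&24310\cdot256+65537+10\cdot32770+55\cdot16388+220\cdot8200\\
&+715\cdot4112+2002\cdot2080+5005\cdot1088+11440\cdot640=29193217,
\end{aligned}$$
while
$$\begin{aligned}
A&=2^{24}+\tbinom{25}{13}+\tbinom{25}{14}+\tbinom{25}{15}\\
&=16777216+5200300+4457400+3268760=29703676.
\end{aligned}$$
Thus $A>F$ for $d=16$, and $B>F$ for $d=4,8,16$. ∎

**Remark 5.2.** The value $F=29193216$ agrees with the size of the link reported in [Ga22, Section 3]. For $d=2$ the link is a pentagon, and the polytopal bound is attained.

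## 6. The normal bundle of a minimal smooth triangulation

In this section we prove Proposition 3.1. Let $\phi\colon|K|\to M$ be the given triangulation, and let $n=3m+3$ be the number of vertices. We identify $|K|$ with $M$ through $\phi$. The first two lemmas construct a transverse field in the sense of Whitehead [Wh61]. Complementarity enters afterwards.

**Lemma 6.1.** *The map $\phi$ extends to a smooth map $r\colon U\to M$, where $U$ is a neighbourhood of $|K|$ in the affine hull of $\Delta$.*

*Proof.* Embed $M$ in a Euclidean space. Using a partition of unity and the retraction of a tubular neighbourhood onto $M$, it suffices to extend $\phi$ locally as a vector-valued map.

Near a point with support $\tau$, choose affine coordinates consisting of coordinates along $\tau$ and the $t_v$, $v\notin\tau$. For $\rho\in\operatorname{link}(\tau,K)$, let $P_\rho$ be the projection that sets $t_v=0$ for $v\notin\tau\cup\rho$. Let $\phi_\rho$ be a smooth local extension of $\phi$ from the simplex $\tau\cup\rho$ to its affine hull. Consider the smooth map
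$$\sum_{\rho\in\operatorname{link}(\tau,K)}\ \sum_{\rho'\subseteq\rho}(-1)^{|\rho|-|\rho'|}\,\phi_{\rho'}\circ P_{\rho'} .$$
On a simplex $\tau\cup\rho_0$ we have $\phi_{\rho'}\circ P_{\rho'}=\phi\circ P_{\rho'\cap\rho_0}$. So the inner sum vanishes there unless $\rho\subseteq\rho_0$. By Möbius inversion, the remaining terms add up to $\phi$. ∎

For $p\in|K|$, the linear map $dr_p\colon\mathbb R^V_0\to T_{\phi(p)}M$ restricts on $T_p$ to the homeomorphism (2.1). Hence it is surjective. The kernels $N_p=\ker dr_p$ form a vector bundle $N$ of rank $(n-1)-2m=m+2$, and $TM\oplus N$ is trivial.

**Lemma 6.2.** *There is $\varepsilon>0$ such that, if $p,q\in|K|$ satisfy $q-p\in N_p$ and $|q-p|<\varepsilon$, then $q=p$.*

*Proof.* Otherwise there are points $p_i\ne q_i$ of $|K|$ with $q_i-p_i\in N_{p_i}$, and both sequences converge to a point $p$. We may assume that $(q_i-p_i)/|q_i-p_i|$ converges to a unit vector $u\in N_p$.

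For large $i$, both $p_i-p$ and $q_i-p$ lie in $T_p$. The set $T_p-T_p$ is a finite union of polyhedral cones, so it is closed. Therefore $u=u'-u''$ with $u',u''\in T_p$. Then $u'\ne u''$ and $dr_p(u')=dr_p(u'')$, which contradicts the injectivity of (2.1). ∎

**Lemma 6.3.** *The bundle $N$ has a continuous section $w$ such that $c(p)=p+w(p)$ lies in the interior of $\Delta$ for every $p$.*

*Proof.* The condition on $w(p)$ is open and convex. By a partition of unity, it is enough to satisfy it at each point separately.

Let $p$ have support $\tau$, and let $u$ be the vector from $p$ to the barycentre of $\Delta$. Choose $u'\in T_p$ with $dr_p(u')=-dr_p(u)$. Then $u+u'\in N_p$, and all its coordinates outside $\tau$ are positive. A small positive multiple of $u+u'$ is the required vector. ∎

*Proof of Proposition 3.1.* Since $|K|\subset\partial\Delta$, the section $w$ has no zeros. Let $\nu$ be its orthogonal complement in $N$. This bundle has rank $m+1$ and satisfies (1). We construct $g$ as a composite
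$$S(\nu)\xrightarrow{\ z\ }\partial\Delta\setminus|K|\xrightarrow{\ \gamma\ }|K|.$$

*The map $z$.* Fix a small $\delta>0$. For a unit vector $\xi\in\nu_p$, project the point $p+\delta\xi$ radially from $c=c(p)$ to $\partial\Delta$. The result is
$$z=\frac{p+\delta\xi-\lambda c}{1-\lambda},\qquad \lambda=\min_v\frac{p_v+\delta\xi_v}{c_v}.$$
All coordinates of $c(p)$ are bounded below by a constant $c_0>0$. The coordinates of $p$ are nonnegative and one of them is zero, so $|\lambda|\le\delta/c_0$. Further,
$$z-p=\frac{\delta\xi-\lambda w(p)}{1-\lambda}\in N_p\setminus\{0\}. \tag{6.1}$$
Choose $\delta$ so small that $\lambda<1$ and $|z-p|<\min\{\varepsilon,1/(2n)\}$ for all $p$ and $\xi$. By Lemma 6.2, $z\notin|K|$.

*The map $\gamma$.* For $z\in\partial\Delta$ put
$$\mu(z)=\max_{\rho\subseteq V,\ \rho\notin K}\ \min_{v\in\rho}z_v .$$
This function is $1$-Lipschitz, and it vanishes exactly on $|K|$. Suppose that $z\notin|K|$. The set $\{v:z_v\ge\mu(z)\}$ is not a simplex of $K$. By complementarity, $\{v:z_v<\mu(z)\}$ is a simplex. It is nonempty because $z$ has a zero coordinate. Hence the vector with coordinates $\max\{\mu(z)-z_v,\,0\}$ is a nonzero element of $CK$. Let $\gamma(z)\in|K|$ be its normalization. This defines a continuous map $\gamma$, and we put $g=\gamma\circ z$.

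*Property (2).* Choose $v$ with $p_v\ge1/n$. Since $\mu(p)=0$ and $|z-p|<1/(2n)$, we have $z_v>1/(2n)>\mu(z)$. So the $v$th coordinate of $g(\xi)$ is zero, and $g(\xi)\ne p$.

*Property (3).* As $M$ is connected, it suffices to check one fibre. Let $p$ be the barycentre of a $2m$-simplex $\sigma$, and put $R=V\setminus\sigma$. Then $|R|=m+2$. By (b) and (c), the complex $K_R$ is the boundary of an $(m+1)$-simplex. It is a deformation retract of the complement of $\sigma$ in $|K|$. Since $m\ge2$, duality shows that $H_m(K_R)\to H_m(K)$ is an isomorphism. It remains to prove that $g$ maps $S(\nu_p)$ to $|K_R|$ by a homotopy equivalence.

Let $Q$ be the boundary of the orthant $\mathbb R^R_{\ge0}$ with the origin removed. For every vector $q$ with positive coordinates, the projection
$$Q\to(\mathbb R^R/\mathbb Rq)\setminus\{0\} \tag{6.2}$$
is a homeomorphism.

The cone $T_p$ is the subspace of $\mathbb R_0^V$ on which the coordinates in $R$ vanish. So restriction to these coordinates is an isomorphism $N_p\to\mathbb R^R$, and it takes $w(p)$ to a positive vector $q$. We have $z_v>1/(2n)$ on $\sigma$ and $z_v<1/(2n)$ on $R$. Together with (6.1), this gives $z|_R\in Q$. By (6.1) again, $z|_R$ is congruent modulo $q$ to a positive multiple of $\xi|_R$. In view of (6.2), the map $\xi\mapsto z|_R$ is a homotopy equivalence $S(\nu_p)\to Q$.

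Every non-simplex of $K$ meets $R$, and $\sigma\cup\{v\}$ is a non-simplex for each $v\in R$. Hence $\mu(z)=\max_{v\in R}z_v$. Thus $g(\xi)$ is obtained from $y=z|_R$ by applying
$$y\mapsto(\max_v y_v)\,\mathbf 1-y$$
and normalizing. Under (6.2) with $q=\mathbf 1$, this self-map of $Q$ is multiplication by $-1$. Normalization is a homotopy equivalence $Q\to|K_R|$. This proves (3). ∎

## 7. The first Pontryagin number

The computation in this section is in the spirit of Kramer's use of characteristic classes for smooth projective planes [Kr94]. For the standard facts about characteristic classes, see [MS74].

*Proof of Proposition 3.2.* In $H^4(S(\nu);\mathbb Z)$ put $\alpha=\pi^*x$ and $\beta=g^*x$. By (3) and the Leray–Hirsch theorem, $H^*(S(\nu);\mathbb Z)$ is a free $H^*(M;\mathbb Z)$-module with basis $1,\beta$. In particular, $\alpha^2$ and $\alpha\beta$ are linearly independent.

The class dual to the diagonal of $M\times M$ is $x^2\otimes1+x\otimes x+1\otimes x^2$. By (2), the map $(\pi,g)$ misses the diagonal. Therefore
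$$\alpha^2+\alpha\beta+\beta^2=0. \tag{7.1}$$

Let $\eta$ be the tangent bundle along the fibres of $S(\nu)$. It is orientable of rank $4$, and $\eta\oplus\mathbb R\cong\pi^*\nu$. Its Euler class evaluates to $\pm2$ on a fibre. With a suitable orientation we thus have $e(\eta)=2\beta+k\alpha$ for some $k\in\mathbb Z$. By (7.1),
$$\pi^*p_2(\nu)=p_2(\eta)=e(\eta)^2=(4k-4)\,\alpha\beta+(k^2-4)\,\alpha^2.$$
The left-hand side is a multiple of $\alpha^2$. Hence $k=1$ and $p_2(\nu)=-3x^2$.

By (1), $p_2(\nu)=p_1(M)^2-p_2(M)$. So $p_2[M]=p_1^2[M]+3$. The signature of $M$ is $1$, and Hirzebruch's theorem gives
$$45=7p_2[M]-p_1^2[M]=6p_1^2[M]+21.$$
Thus $p_1^2[M]=4$. ∎

This completes the proof of Theorem 1.1.

## 8. Manifolds of large dimension

We combine Proposition 4.1 with the standard argument showing that an odd Boolean function has total influence at least one.

*Proof of Theorem 1.3.* Either hypothesis forces $d$ to be even, say $d=2m$. Take coefficients in $\mathbb F_2$ if $\chi(K)$ is odd, and in $\mathbb R$ if the signature is nonzero. In the first case $H_m(K)$ has odd dimension. So in both cases no subspace of $H_m(K)$ coincides with its orthogonal complement for the intersection form.

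For $S\subseteq V$, let $I(S)$ be the image of $H_m(K_S)$ in $H_m(K)$. The image of $H_m(|K|\setminus|K_S|)$ is the kernel of
$$H_m(K)\to H_m(|K|,\,|K|\setminus|K_S|)\cong H^m(K_S).$$
Hence $I(V\setminus S)=I(S)^\perp$. In particular,
$$I(S)\ne I(V\setminus S)\quad\text{for every }S\subseteq V. \tag{8.1}$$

For a vertex $v$, let $P_v$ be the probability that $I(T)\ne I(T\cup\{v\})$, where $T$ is a uniformly random subset of $V\setminus\{v\}$. Start with a uniformly random $S\subseteq V$. Pass to its complement by changing the membership of one vertex at a time, in a fixed order. Every intermediate set is again uniformly distributed. By (8.1), at least one step changes $I$. Thus
$$\sum_{v\in V}P_v\ge1. \tag{8.2}$$

Let $L=\operatorname{link}(v,K)$ have vertex set $W$, with $|W|=N\le n-1$. The complex $K_{T\cup\{v\}}$ is obtained from $K_T$ by attaching a cone over $L_{T\cap W}$. If $T\cap W$ is good, the inclusion $K_T\subset K_{T\cup\{v\}}$ is a homotopy equivalence, and so $I(T)=I(T\cup\{v\})$. By Proposition 4.1,
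$$P_v\le1-2^{-(N-1)}\sum_{i=0}^{d-1}\binom{N-1}{i}=\Pr(X_{N-1}\ge d)\le\Pr(X_{n-2}\ge d),$$
where $X_j$ is the number of heads in $j$ tosses of a fair coin.

The assertion of the theorem is clear if $n\ge2d$. For $n<2d$, inequality (8.2) and Hoeffding's inequality [Ho63] give
$$\frac1n\le\Pr(X_{n-2}\ge d)\le\exp\Bigl(-\frac{(2d+2-n)^2}{2(n-2)}\Bigr).$$
Consequently $(2d+2-n)^2\le2(n-2)\ln n\le4d\ln(2d)$, which is the required bound. ∎
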